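# Beating $T^{3/4}$ in online zero-order optimization takes nearly quadratic memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** With noisy function values, gradient-estimation methods for online convex optimization in $\mathbb R^d$ store one vector and have regret of order $\sqrt d\,T^{3/4}$. The known methods with regret $\mathrm{poly}(d)\sqrt T$ store at least a $d\times d$ matrix. We prove that nearly this much storage is necessary. For every $\delta>0$ and every horizon $T\ge d^2$ that is polynomial in $d$, each randomized algorithm with $d^{2-\delta}$ bits of memory has regret $\Omega(\sqrt d\,T^{3/4})$ against an oblivious adversary. The bound extends to $\ell_p/\ell_q$ geometries. It shows that the $\ell_1$-randomized method of Akhavan, Chzhen, Pontil and Tsybakov is minimax optimal among algorithms with subquadratic memory. The same construction matches the classical $T^{3/4}$ and $T^{2/3}$ rates of bandit convex optimization. Conversely, $O(d^2\log(dT))$ bits suffice for regret $\widetilde O(d^2\sqrt T)$ under bounded noise. The optimal exponent of $T$ therefore drops from $3/4$ to $1/2$ at memory $d^2$, up to polylogarithmic factors.

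## 1 Introduction

An adversary fixes convex functions $f_1,\dots,f_T:\mathbb R^d\to\mathbb R$. In round $t$ the learner picks two query points $x_t',x_t''\in\mathbb R^d$, observes
$$y_t'=f_t(x_t')+\xi_t',\qquad y_t''=f_t(x_t'')+\xi_t'',$$
and plays a point $x_t$ of a convex set $\Theta$. Its regret is
$$\mathrm{Reg}_T=\sum_{t=1}^Tf_t(x_t)-\min_{x\in\Theta}\sum_{t=1}^Tf_t(x).$$

Akhavan, Chzhen, Pontil and Tsybakov [2] combine dual averaging with a gradient estimator randomized on the $\ell_1$-sphere. For Lipschitz losses on the Euclidean ball and noise of size $\sigma$, the leading term of their bound is $\sqrt{\sigma d}\,T^{3/4}$. They ask whether the rate $T^{3/4}$ is optimal. The same rate goes back to the first algorithms for convex bandits [9, 14].

Without a restriction on the learner, the rate can be improved for large $T$. Regret $\mathrm{poly}(d,\log T)\sqrt T$ is attainable even with one evaluation per round [5, 10], and the best known bound is $\widetilde O(d^{3/2}\sqrt T)$ [3]. These methods learn and store the geometry of the losses. Whether a method as light as gradient descent can improve on $T^{3/4}$ is a separate question, and we answer it in the negative.

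**Contributions.** **1)** We prove a lower bound of order $\sqrt{\sigma d^{1+1/q-1/p}}\,T^{3/4}$ for all algorithms with subquadratic memory, for $\ell_q$-Lipschitz losses on the $\ell_p$-ball with $p\le2$ (Theorem 1). It matches the leading term of [2] in $T$, $d$ and $\sigma$, up to a logarithm when $p=1$ or $q=\infty$. **2)** For bandit feedback we obtain the lower bound $\sqrt d\,T^{3/4}$ for Lipschitz losses, and $(dT)^{2/3}$ for smooth or for strongly convex losses (Theorem 2). **3)** We give a short algorithm with $O(d^2\log(dT))$ bits and regret $\widetilde O(d^2\sqrt T)$, which locates the threshold (Theorem 3). **4)** The main tool is a stream of $K$ affine subspaces with a common point, where $K$ may be any power of $d$. A learner with subquadratic memory cannot predict their offsets to accuracy much better than $K^{-1/2}$ (Lemma 2).

**Notation.** We write $|\cdot|$ for the Euclidean norm, $\mathbb B^m$ for the closed Euclidean unit ball of $\mathbb R^m$, and $\omega_m$ for its volume. The volume radius of $\mathcal L\subset\mathbb R^m$ is $\mathrm{vr}(\mathcal L)=(\mathrm{vol}(\mathcal L)/\omega_m)^{1/m}$. We use the bounds $(4/m)^{m/2}\le\omega_m\le(2\pi e/m)^{m/2}$. For $W\succ0$ we set $\|v\|_W^2=v^\top Wv$. All sets and maps are jointly Borel in their arguments. Constants in $O(\cdot)$ are absolute, and $\widetilde O$ hides logarithms.

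## 2 The algorithms

An **$M$-bit algorithm** enters round $t$ with a state $S_t\in\{0,1\}^M$, where $S_1$ is fixed. Its two queries are functions of $S_t$. The action $x_t$ and the next state are functions of $(S_t,y_t',y_t'')$. These functions may depend on $t$, on the parameters of the problem, and on a random seed of unlimited length. Neither the seed nor the computation within a round counts towards $M$.

**A method with linear memory.** The algorithm of [2] draws $\zeta_t$ uniformly on the $\ell_1$-sphere and queries $x_t\pm h\zeta_t$. It keeps only the sum of the estimates
$$\frac d{2h}(y_t'-y_t'')\,\mathrm{sign}(\zeta_t).$$
If the scalar factor is randomly rounded to an integer, this sum fits in $O(d\log(dT))$ bits for $\sigma=1$ (Appendix B).

## 3 Assumptions

Throughout, $p\in[1,2]$, $q\in[1,\infty]$, $\sigma>0$ and $\lambda=d^{1/q-1/p}$.

**Assumption 1.** The set $\Theta$ is the closed unit $\ell_p$-ball. Each $f_t$ is convex and $1$-Lipschitz on $\mathbb R^d$ for the $\ell_q$-norm.

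**Assumptions on the noise.** The upper bounds use the noise model of [2].

**Assumption 2 (Adversarial noise).** The noise sequence is independent of the learner's seed, and each noise variable has second moment at most $\sigma^2$.

The lower bounds need only a special case.

**Assumption 3 (Regular noise).** The noise variables are i.i.d. and independent of the seed. Their density $\varphi$ is either that of $N(0,\sigma^2)$ or $\sigma^{-1}\cos^2(\pi x/2\sigma)\mathbf 1\{|x|\le\sigma\}$.

For both densities, $\sqrt\varphi$ is Lipschitz, and the score $\varphi'/\varphi$ has mean zero and variance at most $\pi^2/\sigma^2$.

Let $\mathcal R_T(M)$ be the infimum over $M$-bit algorithms of the worst-case expected regret under Assumptions 1 and 2.

## 4 Lower bounds on the regret

**Theorem 1.** *There is an absolute constant $C$ with the following property. Suppose that $N=\lambda\sqrt T/(\sigma d)$ lies in $[1,T]$, and let $P\ge1$ be an integer such that*
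$$d\le M\le\frac{d^2}{CP^3N^{2/P}}.$$
*For every $M$-bit algorithm there are losses satisfying Assumption 1 for which, under Assumption 3,*
$$\mathbb E\,\mathrm{Reg}_T\ge(CP)^{-P/2}\sqrt{\sigma\lambda d}\;T^{3/4}.$$

For polynomial horizons $P$ can be taken constant, and this determines the minimax rate.

**Corollary 1.** *Let $\sigma=1$, and fix $\delta\in(0,1)$ and $\beta>0$. Let $d\ge d_0(\beta,\delta)$, $d^2/\lambda^2\le T\le d^\beta$, and $C_1d\log(dT)\le M\le d^{2-\delta}$, where $C_1$ is an absolute constant. Then*
$$c_{\beta,\delta}\sqrt{\lambda d}\;T^{3/4}\le\mathcal R_T(M)\le C_{p,q}\sqrt{\lambda d}\;T^{3/4}.$$
*Here $c_{\beta,\delta}>0$. The factor $C_{p,q}$ depends only on $(p,q)$ if $p>1$ and $q<\infty$, and it is $O(\log d)$ in all cases.*

Thus $d^{1.99}$ bits give the same rate as $d\log(dT)$ bits. Letting $P$ grow covers memory within a polylogarithmic factor of $d^2$, and horizons exponential in a power of $d$.

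**Corollary 2.** *Let $p=q=2$, $\sigma=1$, $\eta\in(0,1)$ and $T\ge\max\{d^2,T_0(\eta)\}$. If $d\le M\le d^2/(\log T)^{3+1/\eta}$, then $\mathcal R_T(M)\ge\sqrt d\,T^{3/4-\eta}$.*

In the *bandit* protocol, the learner plays $x_t\in\mathbb B^d$ as a function of $S_t$ and observes only the exact value $f_t(x_t)$.

**Theorem 2.** *Fix $\delta\in(0,1)$ and $\beta\ge2$, and let $d\ge d_0(\beta,\delta)$ and $d^2\le T\le d^\beta$. Consider oblivious sequences of convex losses that are $2$-Lipschitz and bounded by $3$ in absolute value on $\mathbb B^d$. The worst-case expected regret of every bandit algorithm with at most $d^{2-\delta}$ bits is at least*

1. *$c_{\beta,\delta}\sqrt d\,T^{3/4}$ over this class;*
2. *$c_{\beta,\delta}(dT)^{2/3}$ over the losses in this class with $1$-Lipschitz gradient;*
3. *$c_{\beta,\delta}(dT)^{2/3}$ over the $1$-strongly convex losses in this class.*

**Comparison to state-of-the-art bounds.** The three rates in Theorem 2 are those of Flaxman, Kalai and McMahan [9], Saha and Tewari [21], and Agarwal, Dekel and Xiao [1], up to a logarithm in the last two cases. Each of these methods carries one vector between rounds.

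For bandits with unlimited memory, Rajaraman and Han [20] prove the lower bound $\sqrt d\,T^{3/4}$ when $d^2\lesssim T\lesssim d^{10/3}$. By [3], a bound of that kind cannot extend beyond $T=\widetilde O(d^4)$. Under the memory constraint it extends to every power of $d$. In particular, the ratio between the constrained and unconstrained minimax regrets can exceed any fixed power of $d$.

## 5 An algorithm with quadratic memory

The next method is dual averaging with a learned quadratic regularizer and restarts. It follows the online Newton methods of [3, 10], but does not store their focus region, which is an intersection of up to $T$ ellipsoids.

Write $\tilde x=(x,1)\in\mathbb R^{d+1}$. For a small absolute constant $c>0$, set
$$h=\frac1{800\,d\log(1+T)},\qquad a=\frac c{\sqrt{T\log(1+T)}},\qquad\gamma=\frac a{d(2\sigma+3h)}.$$

> **Algorithm 1.** Start from $(W_1,z_1)=(I_{d+1},0)$. In round $t$:
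>
> 1. Play the minimizer $x_t$ over $\Theta$ of $J_t(x)=50\langle z_t,\tilde x\rangle+\frac12\|\tilde x\|_{W_t}^2$. Let $\Lambda_t$ be the upper-left $d\times d$ block of $W_t$, and let $\Gamma_t=\Lambda_t^{1/2}[\,I_d,\,-x_t\,]$.
> 2. Draw $\zeta_t$ uniformly on the Euclidean unit sphere and, independently, $u_t$ uniformly in $\mathbb B^d$. Query $x_t+h\Lambda_t^{-1/2}\zeta_t$ and $x_t+h\Lambda_t^{-1/2}u_t$ in uniformly random order. Let $Y_t$ be the answer for $\zeta_t$ minus the answer for $u_t$.
> 3. With $w_t=\Gamma_t^\top\zeta_t$, set $W_{t+1}=W_t+\gamma dY_tw_tw_t^\top$ and $z_{t+1}=z_t+\gamma dY_tw_t$. Round each entry without bias to an adjacent multiple of $a^2/(100d)$, keeping $W_{t+1}$ symmetric.
> 4. Check that $W_{t+1}\succeq I/2$, that all entries are at most $8T^2$ in absolute value, and that the minimizer of $J_{t+1}$ satisfies $\|\tilde x_{t+1}\|_{W_{t+1}}\le5$. If a check fails, reset the state to $(I_{d+1},0)$.

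**Theorem 3.** *Let Assumptions 1 and 2 hold with $p=q=2$, and suppose that $|\xi_t'|,|\xi_t''|\le\sigma$. Algorithm 1 uses $O(d^2\log(2dT))$ bits and satisfies*
$$\mathbb E\,\mathrm{Reg}_T=O\big((\sigma d^2+d)\sqrt T\,\log^{3/2}(1+T)\big).$$

Assumption 3 allows bounded noise, so Theorems 1 and 3 apply to the same problem.

## 6 Elements of proofs

Consider the Euclidean case, and split time into $K$ blocks. In each block the loss is essentially the distance to an affine subspace, and all these subspaces pass close to one point $x^*$. Section 6.1 shows that the learner enters a typical block with uncertainty about $K^{-1/2}$ on the position of the subspace. Section 6.2 shows that removing this uncertainty takes about $\sigma^2d^2K$ queries. With $T\approx\sigma^2d^2K^2$, the regret is then about $TK^{-1/2}\approx\sqrt{\sigma d}\,T^{3/4}$. Appendix A assembles the two parts.

### 6.1 A tree of subspaces

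Let $R>0$, and let $P,k\ge1$ be integers with
$$d\le M\le d^2/(C_0P^3k^2),\tag{1}$$
where $C_0$ is a large absolute constant. Put $\ell=\lfloor d/(8Pk)\rfloor$ and $n=\lfloor d/4\rfloor$. Condition (1) gives
$$d\ge C_0,\qquad P\le d,\qquad n\ge d/5,\qquad\ell\ge d/(16Pk),\qquad\ell^2\ge16PM.\tag{2}$$

Consider a tree with levels $0,\dots,P+1$. Nodes at levels below $P$ have $k$ ordered children, and nodes at level $P$ have one child. There are $K=k^P$ leaves. Set $m_j=\ell$ for $j\le P$ and $m_{P+1}=n$, and define
$$r_0=R/10,\qquad r_j=8\sqrt{m_j/d}\;r_{j-1},\qquad r=r_{P+1}\ge\tfrac R2(Pk)^{-P/2}.$$

Each node $v$ at level $j$ carries a matrix $U_v\in\mathbb R^{m_j\times d}$ with orthonormal rows and an offset $b_v\in\mathbb R^{m_j}$. At the root, $U_0=[I_\ell,0]$ and $b_0$ is uniform in $r_0\mathbb B^\ell$. If $v$ is at level $j$ and is the $i$-th child of $u$, then
$$Q_v=A_{j,i}+\Xi_vU_u,\qquad U_v=(Q_vQ_v^\top)^{-1/2}Q_v,\qquad b_v=(Q_vQ_v^\top)^{-1/2}\Xi_vb_u.\tag{3}$$
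The matrices $A_{j,i}\in\mathbb R^{m_j\times d}$ and $\Xi_v\in\mathbb R^{m_j\times\ell}$ have standard Gaussian entries, all independent of each other and of $b_0$.

The matrix $\Xi_v$ is new at every node. The matrix $A_{j,i}$ is shared by all $i$-th children at level $j$. This sharing keeps the $K$ systems $U_vx=b_v$ consistent.

To see this, stack all the $A_{j,i}$ into a matrix $[A',A'']$ with $L=Pk\ell+n\le3d/8$ rows, where $A'$ has $\ell$ columns. Let
$$x^*=(b_0,\,-(A'')^+A'b_0),$$
where $^+$ denotes the pseudo-inverse. Almost surely $U_0x^*=b_0$ and $A_{j,i}x^*=0$ for all $j,i$. Induction in (3) gives $U_vx^*=b_v$ for every node. The formula for the mean of an inverse Wishart matrix gives
$$\mathbb E|x^*|^2\le r_0^2\Big(1+\frac L{d-\ell-L-1}\Big)\le2r_0^2,\qquad\text{so}\qquad\mathbb P(|x^*|>R)\le0.02.\tag{4}$$

We measure the learner's knowledge of an offset by the volume of a list of candidates. The first lemma turns a small list for a child into a small list for its parent. Its failure probability is low enough for a union bound over all memory states.

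**Lemma 1.** *Let $1\le s<\ell\le m$ be integers, and let $U\in\mathbb R^{\ell\times d}$ have orthonormal rows. Let $A\in\mathbb R^{m\times d}$ and $\Xi\in\mathbb R^{m\times\ell}$ be independent standard Gaussian matrices, with $m\le d$, and put $Q=A+\Xi U$. For $b\in\varrho\,\mathbb B^\ell$, let $\mathcal L(Q,b)\subset\mathbb R^m$ have volume radius at most $8\theta\varrho\sqrt{m/d}$. Define*
$$\mathcal T=\{b\in\varrho\,\mathbb B^\ell:(QQ^\top)^{-1/2}\Xi b\in\mathcal L(Q,b)\}.$$
*Then*
$$\mathbb P\big(\|Q\|_{\rm op}\le3\sqrt d\ \text{ and }\ \mathrm{vr}(\mathcal T)>500\,\theta^{1-s/\ell}\varrho\big)\le e^{-s\ell}.$$

*Proof.* By scaling, assume $\varrho=1$. We have $QU^\top=AU^\top+\Xi$, and $Q(I-U^\top U)$ is independent of $(AU^\top,\Xi)$. Hence, given $Q$, the entries of $\Xi$ are independent Gaussians of variance $1/2$.

Condition on a value of $Q$ with $\|Q\|_{\rm op}\le3\sqrt d$. Each set $(QQ^\top)^{1/2}\mathcal L(Q,b)$ then has volume at most $(24\theta)^m(2\pi e)^{m/2}$.

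Draw $b_1,\dots,b_s$ uniformly in $\mathbb B^\ell$, independently of each other and of the matrices. Let $\Delta_i$ be the distance from $b_i$ to the span of $b_1,\dots,b_{i-1}$. Given these points and $\Xi b_1,\dots,\Xi b_{i-1}$, the vector $\Xi b_i$ is Gaussian with covariance $\Delta_i^2I_m/2$. Its density is at most $(\pi\Delta_i^2)^{-m/2}$. So the conditional probability that $b_i\in\mathcal T$ is at most
$$\min\{1,(56\theta/\Delta_i)^m\}\le(56\theta/\Delta_i)^{\ell-s}.$$

Enlarge the span of $b_1,\dots,b_{i-1}$ to a subspace of dimension $s-1$. The ball $\mathbb B^\ell$ lies in the product of the unit balls of this subspace and of its orthogonal complement. That product lies in $\sqrt2\,\mathbb B^\ell$. Therefore
$$\mathbb E[\Delta_i^{-(\ell-s)}\mid b_1,\dots,b_{i-1}]\le\frac{\omega_{s-1}}{\omega_\ell}\int_{\mathbb B^{\ell-s+1}}\frac{dz}{|z|^{\ell-s}}=(\ell-s+1)\frac{\omega_{s-1}\omega_{\ell-s+1}}{\omega_\ell}\le\ell\,2^{\ell/2}\le3^\ell.$$
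It follows that
$$\mathbb E[\mathrm{vr}(\mathcal T)^{s\ell}\mid Q]=\mathbb P(b_1,\dots,b_s\in\mathcal T\mid Q)\le(168\,\theta^{1-s/\ell})^{s\ell}.$$
Markov's inequality and $168e<500$ finish the proof. ∎

Assign consecutive blocks of rounds to the leaves, in lexicographic order. Suppose that the losses in the block of $v$ are determined by $(U_v,b_v)$ and by auxiliary variables. Suppose also that these variables and the noise are independent of the tree. Let $S_v$ be the learner's state at the start of that block, and set
$$\theta_j=\tfrac12\,10^{-6j},\qquad\theta=\theta_{P+1}.$$

**Lemma 2 (Offsets are unpredictable).** *Assume (1). Fix a deterministic $M$-bit algorithm and a leaf $v$. For any deterministic family of sets $\mathcal L(S,U)\subset\mathbb R^n$ of volume radius at most $\theta r$,*
$$\mathbb P\big(|b_v|\le r\ \text{ and }\ b_v\notin\mathcal L(S_v,U_v)\big)\ge0.95.$$

*Proof.* Let $v_0,\dots,v_{P+1}=v$ be the path from the root, where $v_j$ is the $i_j$-th child of its parent. Write $U_j,b_j,Q_j,\Xi_j$ for the objects at $v_j$. Set $A_j=A_{j,i_j}$ and $G_j=(A_j,\Xi_j)$. Let $S^{(j)}$ be the state at the start of the first block in the subtree of $v_j$.

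Condition on the noise, the auxiliary variables, and all Gaussian matrices other than $G_1,\dots,G_{P+1}$. The remaining variables $b_0,G_1,\dots,G_{P+1}$ are independent.

*Step 1: sizes.* Given $U_{j-1}$, the matrix $Q_j$ is distributed as $G(I+U_{j-1}^\top U_{j-1})^{1/2}$, with $G$ standard Gaussian. With probability at least $1-2e^{-t^2/2}$, the singular values of $G$ lie within $\sqrt{m_j}+t$ of $\sqrt d$ [6]. Taking $t=\sqrt d/4$, the singular values of $Q_j$ lie in $[\sqrt d/4,3\sqrt d]$ except with probability $2e^{-d/32}$. Also, $|\Xi_jb_{j-1}|\le2\sqrt{m_j}\,|b_{j-1}|$ except with probability $e^{-\ell/2}$. Outside these events,
$$\|Q_j\|_{\rm op}\le3\sqrt d\quad\text{and}\quad|b_j|\le r_j\qquad\text{for all }j.\tag{5}$$

*Step 2: what the state depends on.* The blocks between $S^{(j)}$ and $S^{(j+1)}$ belong to the subtrees of the earlier siblings of $v_{j+1}$. By (3), their losses involve only the following parts of the tree:

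- the pair $(U_j,b_j)$;
- the matrices $A_{j+1,i}$ with $i<i_{j+1}$;
- the matrices $A_{j',i}$ with $j'\ge j+2$;
- matrices $\Xi$ at nodes off the path.

Hence
$$S^{(j+1)}=\Phi_j(S^{(j)},U_j,b_j),$$
where the map $\Phi_j$ is determined by $G_{j+2},\dots,G_{P+1}$. In particular, it does not involve $G_{j+1}$.

*Step 3: pulling the lists back to the root.* Set $\mathcal L_{P+1}=\mathcal L$. For $j=P,\dots,0$ and any $(S,U)$, put $Q=A_{j+1}+\Xi_{j+1}U$ and
$$\mathcal T_j(S,U)=\Big\{b\in r_j\mathbb B^\ell:(QQ^\top)^{-1/2}\Xi_{j+1}b\in\mathcal L_{j+1}\big(\Phi_j(S,U,b),\,(QQ^\top)^{-1/2}Q\big)\Big\}.$$
Let $\mathcal L_j(S,U)=\mathcal T_j(S,U)$ if this set has volume radius at most $\theta_jr_j$, and let $\mathcal L_j(S,U)=\emptyset$ otherwise. The family $\mathcal L_j$ is determined by $G_{j+1},\dots,G_{P+1}$.

Take $s=\lfloor\ell/(4P)\rfloor$. By (2) we have $\ell\ge4P$, so $s\ge1$ and $s\ell\ge\ell^2/(8P)\ge2M$. Since $s/\ell\le1/(2P+2)$, we have $\theta_{j+1}^{-s/\ell}\le2000$. Hence $500\,\theta_{j+1}^{1-s/\ell}\le\theta_j$.

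Condition on all the $G_i$ with $i\ne j+1$. This fixes $U_j$, $\Phi_j$ and $\mathcal L_{j+1}$. Apply Lemma 1 to each of the $2^M$ values of $S$. Except with probability $2^Me^{-s\ell}\le e^{-M}$, the bound $\|Q_{j+1}\|_{\rm op}\le3\sqrt d$ implies
$$\mathcal T_j(S,U_j)=\mathcal L_j(S,U_j)\qquad\text{for every }S\in\{0,1\}^M.\tag{6}$$

Suppose that (5) and (6) hold for all $j$. Then $b_{j+1}\in\mathcal L_{j+1}(S^{(j+1)},U_{j+1})$ implies $b_j\in\mathcal L_j(S^{(j)},U_j)$. Consequently $b_v\in\mathcal L(S_v,U_v)$ implies $b_0\in\mathcal L_0(S^{(0)},U_0)$. This last set is independent of $b_0$, so it contains $b_0$ with probability at most $\theta_0^\ell=2^{-\ell}$.

The total failure probability is at most
$$(P+1)(2e^{-d/32}+e^{-\ell/2}+e^{-M})+2^{-\ell}.$$
Since $P\le d\le M$, $\ell\ge4\sqrt d$ and $d\ge C_0$, this is below $0.05$ when $C_0$ is large. ∎

### 6.2 Estimation within a block

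A list of large volume can have a fine structure that makes estimation easy. We remove that structure by a Gaussian perturbation at a random scale.

Let $\|\cdot\|$ be either $|\cdot|$ or $\|\cdot\|_1/\sqrt d$. For $U\in\mathbb R^{n\times d}$ with orthonormal rows, define the quotient norm
$$\|z\|_U=\min\{\|x\|:Ux=z\}\le|z|.$$
Let $Z\sim N(0,I_n/n)$. Independently, let $\log\kappa$ be uniform on $[\log\kappa_0,0]$, where $\kappa_0=(\theta/3)^{10^6}$.

**Lemma 3.** *Let $b$ be independent of $(\kappa,Z)$ and uniform on a subset of $\mathbb B^n$ of volume radius at least $\theta$. Put $w=b/\kappa+Z$. Suppose that one observes $\kappa$ and*
$$o_i=F_i(w)+\xi_i,\qquad i=1,\dots,m.$$
*Here each $F_i$ is determined by $(\kappa,o_1,\dots,o_{i-1})$ and is $2\varepsilon$-Lipschitz for $|\cdot|$. The noise satisfies Assumption 3 and is independent of $(b,\kappa,Z)$. If $m\varepsilon^2\le10^{-9}\sigma^2d^2$, then every estimator $\hat w$ satisfies $\mathbb E\|\hat w-w\|_U>3$.*

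*Proof.* Write $\mathcal H$ for differential entropy and $\mathcal I(\mu)=4\int|\nabla\sqrt\mu|^2$ for Fisher information. We use two classical facts [7, 15]:

- Stam's inequality: $e^{2\mathcal H(\mu)/n}\,\mathcal I(\mu)\ge2\pi en$.
- De Bruijn's identity: $\frac{d}{dt}\mathcal H(b+\sqrt tG)=\frac12\mathcal I(b+\sqrt tG)$ for an independent standard Gaussian $G$.

*Step 1: error in terms of Fisher information.* The unit ball $D$ of $\|\cdot\|_U$ lies in $\{Ux:\|x\|_1\le\sqrt d\}$. By Carathéodory's theorem, such an $x$ can be chosen with at most $n$ nonzero coordinates. The $n\times n$ minors of $U$ are at most $1$ in absolute value, and $d\le5n$. Hence
$$\mathrm{vol}(D)\le d^{n/2}\binom dn\frac{2^n}{n!}\le\Big(\frac{200}{\sqrt n}\Big)^n.$$
Let $\mu$ be a density, let $z\in\mathbb R^n$, and put $\tau=\int\|z-w\|_U\,\mu(w)\,dw$. Comparing $\mu$ with the density proportional to $\exp(-n\|z-w\|_U/\tau)$ gives $\mathcal H(\mu)\le n\log(e\tau)+\log\mathrm{vol}(D)$. Stam's inequality then yields
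$$\tau\ge\frac n{200\sqrt{\mathcal I(\mu)}}.\tag{7}$$

*Step 2: the prior.* Let $\pi_\kappa$ be the density of $w$ given $\kappa$. Scaling and de Bruijn's identity give
$$\mathcal I(\pi_\kappa)=\kappa^2\,\mathcal I(b+\kappa Z)=n\,\frac{d\,\mathcal H(b+\kappa Z)}{d\log\kappa}.$$
Since $\mathbb E|b+Z|^2\le2$, we have $\mathcal H(b+Z)\le\frac n2\log(4\pi e/n)$. Also $\mathcal H(b+\kappa_0Z)\ge\mathcal H(b)\ge n\log(2\theta/\sqrt n)$. Averaging over $\log\kappa$,
$$\mathbb E\,\mathcal I(\pi_\kappa)\le\frac{n^2\log(3/\theta)}{\log(1/\kappa_0)}=10^{-6}n^2.$$

*Step 3: the posterior.* The posterior density $\mu$ is proportional to $\pi_\kappa(w)\prod_i\varphi(o_i-F_i(w))$, and its square root is locally Lipschitz. Its score at the true $w$ is almost surely
$$\nabla\log\pi_\kappa(w)-\sum_i\frac{\varphi'}\varphi(\xi_i)\,\nabla F_i(w).$$
These terms are orthogonal in $L^2$, because $(\varphi'/\varphi)(\xi_i)$ is centered and independent of $(\kappa,w,\xi_1,\dots,\xi_{i-1})$. Thus
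$$\mathbb E\,\mathcal I(\mu)\le10^{-6}n^2+4\pi^2m\varepsilon^2/\sigma^2\le2\cdot10^{-6}n^2.$$
By (7) and Jensen's inequality, $\mathbb E\|\hat w-w\|_U\ge(200\sqrt{2\cdot10^{-6}})^{-1}>3$. ∎

## 7 Discussion and comparison to prior work

The answer to the question of [2] depends on the learner's memory. Their rate is optimal with $d^{2-\delta}$ bits at all polynomial horizons covered by Corollary 1. Under bounded noise it can be improved with $O(d^2\log(dT))$ bits. The lower bound uses the memory restriction only at the $K$ block boundaries, so it also holds for a learner with unlimited memory inside blocks.

Hu, Prashanth, György and Szepesvári [13] identified an earlier barrier for gradient-estimation methods. They prove lower bounds when the losses are accessed through a gradient oracle with prescribed bias and variance. Those bounds limit a form of analysis. Theorems 1 and 2 allow arbitrary queries and arbitrary processing of the answers.

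Memory–query tradeoffs for first-order and separation oracles were posed by Woodworth and Srebro [23] and developed in [4, 17, 18, 24], among others. The closest construction is Blanchard's [4]. It uses nested periods and one fixed random subspace per level to obtain query bounds polynomial in the inverse accuracy for feasibility problems. We borrow that architecture. His oracle responds to the learner's queries, and his bound for randomized algorithms covers memory up to $d^{5/4}$. Here the stream is oblivious, and the mixing matrices $\Xi_v$ make the offsets unpredictable even when $U_v$ is known. Memory bounds for regret are also known for experts [19] and for batched Lipschitz bandits [16]. We know of no earlier one for convex zero-order regret.

Several ingredients have precedents. The high-moment argument of Lemma 1 is in the spirit of Sharan, Sidford and Valiant [22]. Step 3 of Lemma 3 is the argument behind Efroimovich's inequality [8], and posterior Fisher information is also used in [20]. In Algorithm 1, restarting on negative regret comes from [5, 11], and inequality (10) below is a version of the regret-switching lemma of [3]. The dependence on $d$ in Theorem 3 is worse than in [3]; the theorem is included for its explicit bit count. See [12] for computationally efficient methods on the ball.

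The lower bounds have three limitations. Their constants are extremely small, so the results concern rates. They do not cover $p>2$. They use losses that change over time, and so do not settle the case of one fixed noisy function.

# Supplementary Material

Appendix A proves Theorems 1 and 2 and the lower bounds in the corollaries. Appendix B proves the upper bound in Corollary 1 and Theorem 3.

## A Lower bounds

**Common part of the proofs.** Both theorems follow from one statement.

**Proposition 1.** *Assume (1) and $K=k^P\le T$. Let*
$$0<\varepsilon\le10^{-5}\sigma d\sqrt{K/T},\qquad\rho=(C_0Pk)^{-P/2},$$
*and let $\|\cdot\|$ be either norm of Section 6.2. For every $R>0$ and every $M$-bit algorithm, there are a point $x^*\in R\,\mathbb B^d$ and convex losses such that, under Assumption 3,*
$$\mathbb E\sum_{t=1}^T\big(f_t(x_t)-f_t(x^*)\big)\ge\varepsilon T.$$
*The losses vanish at $0$ and are $\varepsilon/(R\rho)$-Lipschitz for $\|\cdot\|$. For the Euclidean norm, their gradients are $\varepsilon/(R\rho)^2$-Lipschitz.*

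*Proof.* Draw the tree of Section 6.1, and split time into $K$ nonempty blocks of length at most $2T/K$. For each leaf $v$, draw an independent copy $(\kappa_v,Z_v)$ of $(\kappa,Z)$. Let $\psi(s)=\sqrt{1+s^2}$. Throughout the block of $v$, use the loss
$$f(x)=\varepsilon\,\psi\Big(\Big\|\frac{U_vx}{\kappa_vr}-w_v\Big\|_{U_v}\Big)-\varepsilon\,\psi(\|w_v\|_{U_v}),\qquad w_v=\frac{b_v}{\kappa_vr}+Z_v.\tag{8}$$

This function is convex and vanishes at $0$. For $C_0$ large we have $\kappa_vr\ge\kappa_0r\ge R\rho$. Since $\psi$ is $1$-Lipschitz and $\|Ux\|_U\le\|x\|$, the Lipschitz bound follows. In the Euclidean case $\|\cdot\|_U=|\cdot|$, and the Hessian of $z\mapsto\psi(|z|)$ is at most $I$. This gives the bound on the gradients.

The law of the losses does not depend on the algorithm, so we may fix the seed. Fix a leaf $v$. Let $\Psi(S,U,b)$ be the expected average over its block of
$$\psi\big(\|Ux_t/(\kappa_vr)-w_v\|_U\big)$$
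when the block starts in state $S$ and $(U_v,b_v)=(U,b)$. The expectation is over $\kappa_v$, $Z_v$ and the noise of the block. Define
$$\mathcal L(S,U)=\{b\in r\,\mathbb B^n:\Psi(S,U,b)\le3\}.$$

We claim that $\mathrm{vr}(\mathcal L(S,U))\le\theta r$. Otherwise, take $b$ uniform on this set. The block has $m\le4T/K$ observations, so $m\varepsilon^2\le10^{-9}\sigma^2d^2$. The value (8) is $2\varepsilon$-Lipschitz in $w_v$. Lemma 3 therefore applies to $b/r$ and to each estimator $Ux_t/(\kappa_vr)$. Since $\psi(s)\ge s$, it gives $\mathbb E\,\Psi(S,U,b)>3$, a contradiction.

Let $\mathcal E=\{|x^*|\le R\}$. By Lemma 2 and (4), with probability at least $0.93$ both $\mathcal E$ and $\Psi(S_v,U_v,b_v)>3$ hold. The randomness of the block is independent of the tree and of $S_v$.

For the comparator, $U_vx^*=b_v$. So the first term of (8) at $x^*$ is $\varepsilon\psi(\|Z_v\|_{U_v})$, whose mean is at most $\sqrt2\,\varepsilon$. Summing over the blocks,
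$$\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_t\big(f_t(x_t)-f_t(x^*)\big)\Big]\ge(3\cdot0.93-\sqrt2)\,\varepsilon T>\varepsilon T.$$
Average this inequality over the seed. The losses and $x^*$ are independent of the seed and the noise, so some realization of them in $\mathcal E$ has the required property. ∎

**Proof of Theorem 1.** Take $k=\lfloor N^{1/P}\rfloor$. Then $2^{-P}N\le K\le N\le T$, and (1) holds if $C\ge C_0$.

Take $R=d^{1/2-1/p}$, so that $R\,\mathbb B^d\subset\Theta$. Use the norm $\|x\|=\|x\|_1/\sqrt d$, which is at most $d^{1/2-1/q}\|x\|_q$. The losses of Proposition 1 are then $\varepsilon/(\lambda\rho)$-Lipschitz for the $\ell_q$-norm. Choose
$$\varepsilon=\min\{\lambda\rho,\;10^{-5}\sigma d\sqrt{K/T}\}.$$
Since $\sigma d/\sqrt T=\lambda/N$, both terms are at least $(CP)^{-P/2}\lambda/\sqrt N$ for $C$ large. Finally, $\lambda T/\sqrt N=\sqrt{\sigma\lambda d}\,T^{3/4}$. ∎

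**Lower bounds in the corollaries.** In both cases $1\le N\le\sqrt T$.

For Corollary 1, take $P=\lceil2\beta/\delta\rceil$. Then $N^{2/P}\le d^{\delta/2}$, and Theorem 1 applies for large $d$.

For Corollary 2, take $P=\lceil\eta\log T/\log\log T\rceil$. Then $N^{2/P}\le(\log T)^{1/\eta}$. For large $T$ we also have $CP\le\log T$. Hence $CP^3\le(\log T)^3$ and $(CP)^{P/2}\le T^\eta$. ∎

**Proof of Theorem 2.** Use the bounded density of Assumption 3 with $\sigma=1$. A bandit algorithm facing the losses $f_t+\xi_t'$ is an algorithm of Section 2 that sets $x_t'=x_t$ and ignores the second answer. Adding constants to the losses does not change the regret. So any lower bound under Assumption 3 holds in the bandit protocol for some fixed realization of $(\xi_t')$. If $f_t$ is $1$-Lipschitz and $f_t(0)=0$, then $|f_t+\xi_t'|\le2$ on $\mathbb B^d$. Part 1 now follows from the proof of Theorem 1 with $p=q=2$ and $P=\lceil2\beta/\delta\rceil$.

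For parts 2 and 3, keep this $P$ and use the Euclidean norm. Set $N=(T/d^2)^{1/3}$, $k=\lfloor N^{1/P}\rfloor$ and
$$\varepsilon=\min\{\rho^2,\;10^{-5}d\sqrt{K/T}\}\ge c_{\beta,\delta}/N.$$
Condition (1) holds for large $d$, and $T/N=(dT)^{2/3}$.

With $R=1$, the losses of Proposition 1 and their gradients are $1$-Lipschitz. This proves part 2.

With $R=\sqrt\varepsilon$, the losses are $1$-Lipschitz. Add $|x|^2/2$ to each of them. A learner can evaluate this term itself, so Proposition 1 still applies to its actions. The term is nonnegative at $x_t$ and at most $\varepsilon/2$ at $x^*$. The regret is therefore at least $\varepsilon T/2$, which proves part 3. ∎

## B Upper bounds

**Upper bound in Corollary 1.** Let $p^*$ be the conjugate exponent of $p$, and let $p'=\max\{p,1+1/\log d\}$. The function $V(x)=e^2\|x\|_{p'}^2/(2(p'-1))$ is $1$-strongly convex for the $\ell_p$-norm. Its range on $\Theta$ is at most $D^2=e^2/(2(p'-1))$.

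For step size $\eta$ and estimates $\hat g_t$, the analysis in [2, Lemmas 1 and 4 and Appendix C] gives
$$\mathbb E\,\mathrm{Reg}_T\le\frac{D^2}\eta+\frac\eta2\sum_t\mathbb E\|\hat g_t\|_{p^*}^2+e\,(q\wedge\log d)\,d^{1/q-1}hT,$$
$$\mathbb E\|\hat g_t\|_{p^*}^2=O\big(d^{1+2/(q\wedge2)-2/p}+d^{4-2/p}h^{-2}\big)=O\big(d^2+d^{4-2/p}h^{-2}\big).$$
The first inequality uses only the conditional mean of $\hat g_t$. Unbiased rounding of the scalar factor to an integer preserves that mean and adds at most $d$ to the second moment.

Take $h=d^{3/2-1/(2p)-1/(2q)}T^{-1/4}$ and optimize $\eta$. Since $\lambda\sqrt T\ge d$, the regret is
$$O\big((D+(q\wedge\log d))\sqrt{\lambda d}\,T^{3/4}\big).$$

The state is now an integer vector. Each rounded scalar has mean absolute value at most $d+d/h+1\le3dT$. By Markov's inequality, all coordinates stay below $3d^2T^3$ in absolute value except with probability $1/(dT)$. If this level is reached, play $0$ from then on. This changes the expected regret by at most $2$, and the state fits in $O(d\log(dT))$ bits. ∎

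**Proof of Theorem 3.** The bit count follows from steps 3 and 4 of the algorithm. Condition on the noise sequence.

An *epoch* is a maximal run of rounds with no reset between them. Number the rounds of an epoch $1,\dots,\tau$, and let $(W_{\tau+1},z_{\tau+1})$ be its last state before any reset. For $t\le\tau$ we have $W_t\succeq I/2$ and $\|\tilde x_t\|_{W_t}\le5$. Hence $|\gamma dY_t|\le a$, and for every $v\in\mathbb R^{d+1}$,
$$|\Gamma_tv|=\|v-v_{d+1}\tilde x_t\|_{W_t}\le9\|v\|_{W_t}.\tag{9}$$

*Step 1: affine minorants.* Let $\phi_t(u)=f_t(x_t+h\Lambda_t^{-1/2}u)$. Writing $\mathbb E_t$ for expectation given the past, set
$$g_t=\mathbb E_t\nabla\phi_t(u_t),\qquad H_t=\mathbb E_t[\nabla\phi_t(u_t)u_t^\top].$$
The random order of the queries centers the noise in $Y_t$. The divergence theorem, applied to $\phi_t(u)$ and to $\phi_t(u)u_j$, then gives
$$g_t=d\,\mathbb E_t[Y_t\zeta_t],\qquad H_t=d\,\mathbb E_t[Y_t\zeta_t\zeta_t^\top].$$
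For smooth $\phi_t$, integration by parts gives $H_t=\frac12\mathbb E_t[(1-|u_t|^2)\nabla^2\phi_t(u_t)]$. By mollification, $H_t\succeq0$ in general.

By convexity, $D_t=\phi_t(0)-\phi_t(u_t)+\langle\nabla\phi_t(u_t),u_t\rangle$ is nonnegative. Jensen's inequality gives $\mathbb E_tD_t\le\mathrm{tr}H_t$. For every $v\in\mathbb R^d$,
$$\phi_t(0)-\phi_t(v)\le D_t-\langle\nabla\phi_t(u_t),v\rangle.$$
For $|b|\le1$, multiply by the weight $1+\langle b,u_t\rangle\in[0,2]$, which has mean one, and integrate over $u_t$. Taking $v=\Gamma_t\tilde x/h$, we obtain, simultaneously for all $x$ and all $|b|\le1$,
$$f_t(x_t)-f_t(x)\le-h^{-1}\langle g_t+H_tb,\Gamma_t\tilde x\rangle+2\,\mathrm{tr}H_t.\tag{10}$$

*Step 2: concentration.* Define
$$\bar W_t=I+\gamma\sum_{s<t}\Gamma_s^\top H_s\Gamma_s,\qquad\bar z_t=\gamma\sum_{s<t}\Gamma_s^\top g_s,\qquad E_t=(W_t-\bar W_t,\;z_t-\bar z_t).$$
Consider the Hilbert norms
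$$\|(X,z)\|_t^2=\|\bar W_t^{-1/2}X\bar W_t^{-1/2}\|_F^2+z^\top\bar W_t^{-1}z.$$
They do not increase with $t$, because $\bar W_t$ does not decrease.

The increments $\Delta_t=E_{t+1}-E_t$ are martingale differences. While $\|E_t\|_t\le1$ we have $W_t\preceq2\bar W_t$, and (9) gives $\|\Delta_t\|_t=O(a)$, rounding included. Thus
$$\|E_{t+1}\|_{t+1}^2\le\|E_t\|_t^2+2\langle E_t,\Delta_t\rangle_t+O(a^2).$$
Apply the maximal Azuma inequality to the middle terms, stopped when $\|E_t\|_t>1$, and take a union bound over at most $T$ epochs. For $c$ small, with probability at least $1-1/T$, every epoch satisfies
$$\|E_t\|_t=O(\sqrt c)\qquad\text{for all }t\le\tau+1.\tag{11}$$
The complementary event adds at most $2$ to the expected regret. From now on assume (11). In particular, $\frac12\bar W_t\preceq W_t\preceq2\bar W_t$.

*Step 3: size of the state.* Since $f_t$ is $1$-Lipschitz, $|\Lambda_t^{1/2}g_t|\le h$ and $\|\Lambda_t^{1/2}H_t\|_{\rm op}\le h$. As $\gamma h\le1/3$, this gives $|\bar z_t|\le T$ and
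$$\|\bar W_{t+1}\|_{\rm op}\le\|\bar W_t\|_{\rm op}+\|\bar W_t\|_{\rm op}^{1/2}.$$
So $\|\bar W_t\|_{\rm op}\le(1+T)^2$. By (11), only the third check of the algorithm can fail.

Let $\bar\Lambda_t$ be the upper-left block of $\bar W_t$. The matrix $\bar\Lambda_t^{-1/2}(\bar\Lambda_{t+1}-\bar\Lambda_t)\bar\Lambda_t^{-1/2}$ is positive semidefinite. Its trace lies between $\frac12\gamma\,\mathrm{tr}H_t$ and $2\gamma\,\mathrm{tr}H_t\le2a\le1$. Using $\log(1+x)\ge x/2$ on $[0,1]$,
$$\gamma\sum_{t\le\tau}\mathrm{tr}H_t\le4\log\det\bar\Lambda_{\tau+1}\le8d\log(1+T).\tag{12}$$

*Step 4: stability.* For $x\in\Theta$, put $\varrho=\|x-x_t\|_{\Lambda_t}$. Then
$$J_t(x)\ge J_t(x_t)+\varrho^2/2,\qquad|J_{t+1}(x)-J_t(x)|\le50a\varrho+a\varrho^2/2+2a^2.$$
It follows that $\min J_{t+1}\ge\min J_t-O(a^2)$ and $\|x_{t+1}-x_t\|_{\Lambda_t}=O(a)$. Also $W_{t+1}\preceq(1+O(a))W_t$ by (9). Hence
$$\min J_{\tau+1}\ge-O(c^2),\qquad\nu:=\|\tilde x_{\tau+1}\|_{W_{\tau+1}}\le5+O(c).$$

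*Step 5: regret of the epoch.* Drop the index $\tau+1$ from $W,z,\bar W,\bar z$. Let $x^\circ$ minimize $\bar J(x)=50\langle\bar z,\tilde x\rangle+\frac12\|\tilde x\|_{\bar W}^2$ over $\Theta$. Adding the optimality conditions for $x^\circ$ and $x_{\tau+1}$ gives
$$\|\tilde x^\circ-\tilde x_{\tau+1}\|_{\bar W}\le\|50(z-\bar z)+(W-\bar W)\tilde x_{\tau+1}\|_{\bar W^{-1}}=O(\sqrt c).$$
Therefore, for $c$ small,
$$\|\tilde x^\circ\|_{\bar W}=\nu+O(\sqrt c),\qquad\bar J(x^\circ)\ge J_{\tau+1}(x^\circ)-O(\sqrt c)\ge-1.$$
By (9), (11) and $\bar W_t\preceq\bar W$, we have $|\Gamma_t\tilde x^\circ|\le45+O(\sqrt c)\le50$ for all $t\le\tau$.

Use (10) with $b=\Gamma_t\tilde x^\circ/50$, sum over the epoch, and apply (12). For every $x\in\Theta$,
$$\begin{aligned}50\gamma h\sum_{t\le\tau}\big(f_t(x_t)-f_t(x)\big)&\le-\langle50\bar z+\bar W\tilde x^\circ,\tilde x\rangle+\langle\tilde x^\circ,\tilde x\rangle+1\\&\le-\bar J(x^\circ)-\tfrac12\|\tilde x^\circ\|_{\bar W}^2+3\\&\le4-\tfrac12\|\tilde x^\circ\|_{\bar W}^2.\end{aligned}$$
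The second inequality uses the optimality condition for $x^\circ$.

If the epoch ends with a reset, then $\nu>5$ and the right-hand side is negative. So only the last epoch can have positive regret, and
$$\mathbb E\,\mathrm{Reg}_T\le\frac4{50\gamma h}+2=O\big((\sigma d^2+d)\sqrt T\,\log^{3/2}(1+T)\big).\qquad∎$$
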